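# Frame surgery by averaging over balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Romero proved that portions of localized frames for a spline-type space can be pieced together into a Banach frame, provided the portions overlap enough. We give a short, self-contained proof of the full theorem. The gluing step applies the given frame inequalities to truncated coefficient sequences and averages over the position of the truncation. It uses no dual frames and no form of Wiener's lemma. The weighted $L^p$ statement then follows from one application of the classical, qualitative Jaffard lemma, whose proof we include. The argument also preserves the lower frame bound asymptotically, and it gives an overlap independent of the cover and the weight.

## 1. The theorem

Fix $s>d$ and $\alpha\ge0$, and put
$$t=s+\alpha,\qquad w(x)=1+|x|\quad(x\in\mathbb R^d).$$
A *node set* $X$ is a family of points of $\mathbb R^d$, with repetitions allowed, such that
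$$\operatorname{rel}(X)=\sup_z\#\{x\in X:x\in z+[0,1]^d\}<\infty .$$
The hypotheses are as follows.

**(H1)** The family $(f_\lambda)_{\lambda\in\Lambda}$ is a frame for its closed span $V\subset L^2(\mathbb R^d)$, with lower bound $A_0>0$.

**(H2)** For each $i\in I$ we have functions $(\varphi^i_k)_{k\in\Lambda_i}$, not necessarily in $V$. For some $A>0$ independent of $i$,
$$\sum_{k\in\Lambda_i}|\langle f,\varphi^i_k\rangle|^2\ge A\|f\|_2^2\qquad(f\in V).$$

**(H3)** The sets $\Lambda$ and $\Lambda_i$ are node sets with $\operatorname{rel}\le N$, and
$$|f_\lambda(x)|\le C_0\,w(x-\lambda)^{-t},\qquad |\varphi^i_k(x)|\le C_0\,w(x-k)^{-t}.$$

**(H4)** The sets $(E_i)_{i\in I}$ cover $\mathbb R^d$, and the number of them that meet a unit cube is uniformly bounded.

For $r>0$, the *glued system* is $\varphi_{(i,k)}=\varphi^i_k$, indexed by
$$\Gamma=\Gamma_r=\{(i,k): i\in I,\ k\in\Lambda_i,\ \operatorname{dist}(k,E_i)\le r\}.$$
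We place the index $(i,k)$ at the point $k$. Then $\Gamma$ is a node set: by (H4), only boundedly many $i$ contribute to a unit cube, and each contributes at most $N$ nodes.

A weight $v:\mathbb R^d\to(0,\infty)$ is *moderate* if it is measurable and $v(x+y)\le C_v\,v(x)w(y)^\alpha$. For $1\le p\le\infty$ write $\|f\|_{L^p_v}=\|fv\|_p$. Let $V^p_v$ be the closed span of the $f_\lambda$ in $L^p_v$. Let $z^p_v(X)$ be the closure of the finitely supported sequences in $\ell^p_v(X)$; it equals $\ell^p_v(X)$ when $p<\infty$.

**Theorem.** *Assume (H1)–(H4), and let $0<A'<A$. There is $r_0$, depending only on $d,s,\alpha,C_0,N,A_0,A,A'$, such that the following hold for every $r\ge r_0$.*

*(a) For all $f\in V$,*
$$\sum_{\gamma\in\Gamma}|\langle f,\varphi_\gamma\rangle|^2\ge A'\|f\|_2^2 .$$

*(b) For every $1\le p\le\infty$ and every moderate $v$, the analysis map*
$$V^p_v\to z^p_v(\Gamma),\qquad f\mapsto(\langle f,\varphi_\gamma\rangle)_{\gamma\in\Gamma},$$
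*is bounded and has a bounded left inverse. The left inverse can be taken to be $c\mapsto\sum_\gamma c_\gamma\psi_\gamma$, where the functions $\psi_\gamma\in V$ do not depend on $p$ or $v$ and satisfy*
$$\sup_{\gamma,x}\ |\psi_\gamma(x)|\,w(x-\gamma)^{t}<\infty .$$

Part (b) contains Romero's surgery theorem [9, Theorem 6]; we use the numbering of the arXiv version. It also contains the variant [9, Theorem 4], which assumes uniformly localized dual frames instead of (H2), because that assumption implies (H2) by Schur's test.

## 2. Previous work and what is new

The only earlier proof of the general theorem that I know is Romero's. It has four stages.

1. Amalgam norms for families of functions and the theory of localized frames [3, 4] give a bounded projection of $L^p_v$ onto $V^p_v$.
2. Sun's quantitative Wiener lemma [12] and a contour integral give dual frames for all the input frames, with decay constants uniform in $i$.
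3. These duals and a partition of unity define an approximate reconstruction operator. Its error is estimated through a double frame expansion and rounding maps between node sets.
4. This operator is projected, inverted, and factored through direct sums of local spaces.

Dörfler [2] obtained lower bounds for glued ("quilted") Gabor systems in two special situations. Gröchenig and Klotz [6] later gave explicit bounds in the quantitative Jaffard lemma, the type of result needed in stage 2.

**The new proof uses none of these four stages.** The obstacle, as explained in [9, Section 4], is that cutting $f\in V$ into pieces produces functions outside $V$, where (H2) says nothing. We cut the *coefficients* of $f$ instead. The pieces stay in $V$, so (H2) applies to them directly. The errors are boundary terms, and they are small on average over all balls of radius $r$. This proves (a). Part (b) then concerns a single frame, so no uniformity over $i$ is needed in any inversion.

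The proof also gives three conclusions not stated in [9].

- The lower bound $A'$ can be arbitrarily close to $A$. The case of a single frame shows that no bound above $A$ is possible in general.
- The radius $r_0$ depends neither on the cover nor on $C_v$.
- One localized dual family gives exact reconstruction in all the spaces $V^p_v$.

**Credit for the tools.** Commuting a localized matrix with cutoffs is the method of Sjöstrand [10]. Sun [13] used it to deduce a global lower bound from local ones, for a matrix bounded below on all sequences. A version of Sjöstrand's lemma for the range of a localized projection appears in [5, Theorem 7.1]. In our argument the matrices vary with the ball, they may have a kernel, and no localized projection is required.

Lemma 2 below is known: it is Jaffard's lemma [7] in the pseudo-inverse form of Fornasier and Gröchenig [3]. Our proof of it uses a squaring inequality of the type found in Sun [11, 12], together with Brandenburg's trick [1]; see also [8]. The use of such a lemma to pass from Hilbert frames to Banach frames goes back to Gröchenig [4].

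None of these results is assumed. Sections 3–5 contain the whole proof and use only textbook facts, such as Schur's test and the spectral theorem.

## 3. Localized kernels

Let each of $X,Y$ be either $\mathbb R^d$ with Lebesgue measure or a node set with counting measure. We write sums as integrals when convenient. Constants in $\lesssim$ depend only on $d,s,\alpha,C_0$ and on upper bounds for $\operatorname{rel}$ of the node sets involved. An unadorned $\|\cdot\|$ is an $L^2$ or $\ell^2$ norm, or the corresponding operator norm.

For $x\in\mathbb R^d$, $R\ge1$ and $\sigma\in\{s,t\}$,
$$
\int_{\{y\in Y:\,|x-y|\le R\}}dy\lesssim R^d,\qquad
\int_{\{y\in Y:\,w(x-y)\ge R\}}w(x-y)^{-\sigma}\,dy\lesssim R^{d-\sigma}. \tag{1}
$$
The first bound follows by covering the ball with unit cubes. The second follows from the first by summing over dyadic shells. For $R=1$ the second integral runs over all of $Y$.

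A kernel $K$ on $X\times Y$ is *localized* if
$$[K]=\sup_{x,y}|K(x,y)|\,w(x-y)^t<\infty .$$
We identify $K$ with its integral operator. Clearly $[K^*]=[K]$. We need two standard facts.

**Products.** Let $S(K)$ be the supremum of the integrals of $|K|$ along its rows and columns. By (1), $S(K)\lesssim[K]$. The inequality $w(x-z)^t\le2^t\big(w(x-y)^t+w(y-z)^t\big)$ gives
$$
[KL]\le 2^t\big([K]S(L)+S(K)[L]\big)\lesssim[K][L]. \tag{2}
$$

**Boundedness.** For moderate $v$,
$$
v(x)|K(x,y)|\le C_v[K]\,w(x-y)^{-s}\,v(y). \tag{3}
$$
By (1) and Schur's test, a localized kernel is therefore bounded from $L^p_v(Y)$ to $L^p_v(X)$ for all $1\le p\le\infty$. If $X$ and $Y$ are node sets, (3) shows that its columns lie in $\ell^1_v\subset z^p_v$. Hence it also maps $z^p_v(Y)$ into $z^p_v(X)$.

By (H3), the synthesis kernels
$$F(x,\lambda)=f_\lambda(x),\qquad \Phi_i(x,k)=\varphi^i_k(x),\qquad \Phi(x,\gamma)=\varphi_\gamma(x)$$
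are localized. Their adjoints are the analysis maps. Put $G_i=\Phi_i^*F$. By (2), $[G_i]\lesssim1$ uniformly in $i$.

Hypothesis (H1) says that $F$ maps $(\ker F)^\perp\subset\ell^2(\Lambda)$ onto $V$, with
$$
\|Fc\|\ge\sqrt{A_0}\,\|c\|\qquad(c\perp\ker F). \tag{4}
$$
Hypothesis (H2) says that
$$
\|G_ic\|\ge\sqrt A\,\|Fc\|\qquad\text{for every }c\in\ell^2(\Lambda). \tag{5}
$$
Since (5) holds for every sequence, we may apply it to truncated sequences.

## 4. Gluing: proof of (a)

Fix $r\ge1$. Let $\chi_z$ be the indicator of the closed ball $B(z,r)$. It acts by multiplication on functions on $\mathbb R^d$ or on any node set. Define
$$
h_r(u)=\begin{cases}\big(1+r\,\big||u|-1\big|\big)^{d-t},&|u|\le2,\\[2pt] r^{d-t}\,|u|^{-t},&|u|>2.\end{cases}
$$
Since $t>d$, we have $h_r\le h_1\in L^1(\mathbb R^d)$, and $h_r\to0$ off the unit sphere as $r\to\infty$. By dominated convergence,
$$\varepsilon_r:=\|h_r\|_1^{1/2}\longrightarrow0 .$$

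**Lemma 1.** *If $K$ is a localized kernel on $X\times\Lambda$ and $c\in\ell^2(\Lambda)$, then*
$$
\|\chi_zKc-K\chi_zc\|\lesssim[K]\,e(z),\qquad\text{where}\quad
e(z)^2=\sum_{\lambda\in\Lambda}|c_\lambda|^2\,h_r\Big(\frac{z-\lambda}{r}\Big).
$$

*Proof.* The commutator has kernel $K(x,\lambda)(\chi_z(x)-\chi_z(\lambda))$. Apply Cauchy–Schwarz in $\lambda$ with the weights $w(x-\lambda)^{-t}$, whose sum is bounded by (1). This gives
$$
\|\chi_zKc-K\chi_zc\|^2\lesssim[K]^2\sum_\lambda|c_\lambda|^2\int_X w(x-\lambda)^{-t}\,|\chi_z(x)-\chi_z(\lambda)|\,dx .
$$
Put $u=(z-\lambda)/r$. It suffices to show that the integral is $\lesssim h_r(u)$.

The integrand vanishes unless exactly one of $x,\lambda$ lies in $B(z,r)$, and this forces $|x-\lambda|\ge r\big||u|-1\big|$. So the tail bound in (1) settles the case $|u|\le2$.

If $|u|>2$, only points $x\in B(z,r)$ contribute, and they satisfy $|x-\lambda|\ge r|u|/2$. The integral is then $\lesssim r^d(r|u|)^{-t}=h_r(u)$. ∎

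*Proof of (a).* Write $f=Fc$ with $c\perp\ker F$. Given $z\in\mathbb R^d$, choose $i$ with $z\in E_i$. Apply Lemma 1 to $F$, then (5) to $\chi_zc$, then Lemma 1 to $G_i$:
$$
\begin{aligned}
\sqrt A\,\|\chi_zf\|
&\le\sqrt A\,\|F\chi_zc\|+C_1e(z)\\
&\le\|G_i\chi_zc\|+C_1e(z)\\
&\le\|\chi_z\Phi_i^*f\|+C_2e(z).
\end{aligned}
$$
Here $C_1$ and $C_2$ depend only on $d,s,\alpha,C_0,N,A$.

Since $z\in E_i$, every $k\in\Lambda_i$ lying in $B(z,r)$ satisfies $(i,k)\in\Gamma$. Hence
$$
\sqrt A\,\|\chi_zf\|\le\|\chi_z\Phi^*f\|+C_2e(z)\qquad\text{for all }z\in\mathbb R^d. \tag{6}
$$
The index $i$ no longer appears, and we average over $z$. Let $\omega$ be the volume of the unit ball. For any function or sequence $g$, Tonelli's theorem gives
$$
\int_{\mathbb R^d}\|\chi_zg\|^2\,dz=\omega r^d\|g\|^2,\qquad\text{and likewise}\qquad
\int_{\mathbb R^d}e(z)^2\,dz=r^d\varepsilon_r^2\|c\|^2 .
$$
Take $L^2(dz)$ norms in (6), divide by $(\omega r^d)^{1/2}$, and use (4). The result is
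$$
\Big(\sqrt A-\frac{C_2\,\varepsilon_r}{\sqrt{\omega A_0}}\Big)\|f\|\le\|\Phi^*f\| .
$$
Since $\varepsilon_r\to0$, the bracket is at least $\sqrt{A'}$ for all $r\ge r_0$, where $r_0$ depends only on the stated parameters. ∎

## 5. All exponents and weights: proof of (b)

Let $M\ge0$ be a bounded operator with spectrum in $\{0\}\cup[\delta,\infty)$ for some $\delta>0$. Its pseudo-inverse $M^\dagger$ is zero on $\ker M$ and inverts $M$ on $(\ker M)^\perp$.

**Lemma 2.** *If such an operator $M$ on $\ell^2(\Lambda)$ is localized, then so is $M^\dagger$.*

*Proof.* Put $\theta=d/t<1$. Let $K\ne0$ be a localized matrix on $\Lambda\times\Lambda$, and let $b$ be the supremum of the absolute values of its entries. Then $b\le[K]$ and $b\le\|K\|$. Splitting each row and column at distance $R\ge1$ and using (1) gives
$$S(K)\lesssim bR^d+[K]R^{d-t}.$$
Take $R=([K]/b)^{1/t}$ and insert the result in (2):
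$$
[K^2]\lesssim[K]^{1+\theta}\,\|K\|^{1-\theta}. \tag{7}
$$

After rescaling, the spectrum of $M$ lies in $\{0\}\cup[1-q,1]$ for some $0<q<1$. Put $T=\mathrm{Id}-M$. Then $\|T^n\|\le1$ and $\|MT^n\|\le q^n$.

By (2), $\rho=\limsup_n[T^n]^{1/n}$ is finite. By (7) and (2), both $[T^{2n}]$ and $[T^{2n+1}]$ are $O([T^n]^{1+\theta})$. Hence $\rho^2\le\rho^{1+\theta}$, and so $\rho\le1$.

A second application of (7) and (2) gives
$$[(MT^n)^2]=O\big([T^n]^{1+\theta}\,q^{(1-\theta)n}\big),$$
which decays exponentially because $\rho\le1$. Therefore the series
$$
(\mathrm{Id}+T)^3\sum_{n\ge0}\binom{n+2}{2}(MT^n)^2
$$
converges in $[\,\cdot\,]$, and hence in operator norm, to a localized matrix.

This matrix is $M^\dagger$ by the spectral theorem. Indeed, the corresponding scalar series vanishes at $\mu=0$. At $\mu=1-\tau\in[1-q,1]$ it equals
$$(1+\tau)^3\mu^2(1-\tau^2)^{-3}=1/\mu. \qquad ∎$$

*Proof of (b).* Fix $r\ge r_0$. Put $G=\Phi^*F$ and $M=G^*G$; both are localized by (2). The matrix $G$ vanishes on $\ker F$. By (a) and (4),
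$$\|Gc\|^2\ge A'A_0\|c\|^2\qquad(c\perp\ker F).$$
Thus $\ker M=\ker F$, and Lemma 2 applies with $\delta=A'A_0$. Consequently
$$\Psi=FM^\dagger G^*$$
is a localized kernel on $\mathbb R^d\times\Gamma$. Since $M^\dagger M$ is the orthogonal projection onto $(\ker F)^\perp$,
$$
\Psi\Phi^*F=FM^\dagger M=F. \tag{8}
$$

Now fix $p$ and $v$. By Section 3, all these kernels are bounded on the weighted spaces. For each atom $f_\lambda$, the sequence $\Phi^*f_\lambda$ is a column of $G$, so it lies in $z^p_v(\Gamma)$. Also $\Psi\Phi^*f_\lambda=f_\lambda$ by (8). By linearity and density, $\Phi^*$ maps $V^p_v$ into $z^p_v(\Gamma)$, and $\Psi\Phi^*$ is the identity on $V^p_v$.

Finally, $M^\dagger G^*$ maps $z^p_v(\Gamma)$ into $z^p_v(\Lambda)$, and $F$ maps $z^p_v(\Lambda)$ into $V^p_v$. So $\Psi:z^p_v(\Gamma)\to V^p_v$ is the required left inverse, with $\psi_\gamma=\Psi(\cdot,\gamma)$. ∎

This completes the proof of the theorem.

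**Remark.** Some statement of Wiener type is unavoidable in (b), because the theorem contains one. Take $f_\lambda=\mathbf 1_{\lambda+[0,1)^d}$ for $\lambda\in\mathbb Z^d$, and the single frame $\varphi_k=\sum_\lambda\overline{K(k,\lambda)}f_\lambda$, where $K$ is any localized matrix invertible on $\ell^2$. Then (b) says that $K$ is left-invertible on every $z^p_v$.

## 6. Romero's intermediate theorems

Our proof bypasses two results of [9] that have independent interest: the uniform localization of the input duals (Theorem 5 there) and the approximate reconstruction estimate (Theorem 3 there). Both follow quickly from the estimates above.

**Proposition 3.** *Under (H1)–(H3), the canonical dual frames $(\psi^i_k)_k\subset V$ of the input frames satisfy $|\psi^i_k(x)|\le D\,w(x-k)^{-t}$, with $D$ independent of $i$.*

*Proof.* The matrices $M_i=G_i^*G_i$ satisfy $[M_i]\lesssim1$. By (4) and (5), they have kernel $\ker F$ and spectra in a common set $\{0\}\cup[AA_0,C]$. Run the proof of Lemma 2 with a common rescaling, a common $q$, and $\sup_i[T_i^n]$ in place of $[T^n]$. It gives $\sup_i[M_i^\dagger]<\infty$.

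Hence the kernels $\Psi_i=FM_i^\dagger G_i^*$ are uniformly localized. Each $\Psi_i$ takes values in $V$, is a left inverse of $\Phi_i^*|_V$ as in (8), and vanishes on $\ker G_i^*=(\Phi_i^*V)^\perp$. These properties characterize the synthesis operator of the canonical dual. ∎

**Proposition 4.** *Assume (H1), (H3) and (H4). Let $\psi^i_k$ be any functions such that $|\psi^i_k(x)|\le C_0w(x-k)^{-t}$ and $f=\sum_k\langle f,\varphi^i_k\rangle\psi^i_k$ for all $f\in V$ and $i\in I$. Let $\eta_i\ge0$ be measurable and vanish outside $E_i$, with $\sum_i\eta_i=1$. Let $r>0$, and let $\Delta_i\subset\Lambda_i$ contain every $k\in\Lambda_i$ with $\operatorname{dist}(k,E_i)\le r$. Then for all $1\le p\le\infty$, all moderate $v$ and all $f\in V^p_v$,*
$$
\Big\|f-\sum_{i}\eta_i\sum_{k\in\Delta_i}\langle f,\varphi^i_k\rangle\psi^i_k\Big\|_{L^p_v}\lesssim C_v\,(1+r)^{d-s}\,\|f\|_{L^p_v}.
$$

The bound in [9, Theorem 3] has the same rate, with the overlap number of the cover as an extra factor.

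*Proof.* By Section 3 and density, the expansions hold on $V^p_v$. The error is therefore, almost everywhere,
$$g=\sum_i\eta_i\sum_{k\in\Lambda_i\setminus\Delta_i}\langle f,\varphi^i_k\rangle\psi^i_k .$$
If $\eta_i(x)\ne0$ and $k\notin\Delta_i$, then $|x-k|>r$. For every $y$ it follows that
$$1+r+|x-y|\le3\max\{w(x-k),w(y-k)\},$$
and hence
$$
|\psi^i_k(x)\varphi^i_k(y)|\lesssim(1+r+|x-y|)^{-t}\big(w(x-k)^{-t}+w(y-k)^{-t}\big).
$$
Sum over $k$ using (1), and then over $i$ using $\sum_i\eta_i=1$:
$$|g(x)|\lesssim\int_{\mathbb R^d}(1+r+|x-y|)^{-t}\,|f(y)|\,dy .$$
The weighted Young inequality finishes the proof, since
$$\int_{\mathbb R^d}(1+r+|u|)^{-t}\,w(u)^\alpha\,du\le\int_{\mathbb R^d}(1+r+|u|)^{-s}\,du\lesssim(1+r)^{d-s}. \qquad ∎$$

## References

1. L. Brandenburg, On identifying the maximal ideals in Banach algebras, *J. Math. Anal. Appl.* 50 (1975), 489–510.
2. M. Dörfler, Quilted Gabor frames – a new concept for adaptive time-frequency representation, arXiv:0912.2363.
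3. M. Fornasier and K. Gröchenig, Intrinsic localization of frames, *Constr. Approx.* 22 (2005), 395–415.
4. K. Gröchenig, Localization of frames, Banach frames, and the invertibility of the frame operator, *J. Fourier Anal. Appl.* 10 (2004), 105–132.
5. K. Gröchenig, A. Haimi, J. Ortega-Cerdà and J. L. Romero, Strict density inequalities for sampling and interpolation in weighted spaces of holomorphic functions, arXiv:1808.02703.
6. K. Gröchenig and A. Klotz, Norm-controlled inversion in smooth Banach algebras, II, arXiv:1211.2974.
7. S. Jaffard, Propriétés des matrices « bien localisées » près de leur diagonale et quelques applications, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 7 (1990), 461–476.
8. L. Köhldorfer and P. Balazs, On the inverse-closedness of operator-valued matrices with polynomial off-diagonal decay, arXiv:2501.09603.
9. J. L. Romero, Surgery of spline-type and molecular frames, arXiv:0909.0050.
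10. J. Sjöstrand, Wiener type algebras of pseudodifferential operators, *Séminaire sur les Équations aux Dérivées Partielles* 1994–1995, Exp. IV, École Polytechnique.
11. Q. Sun, Wiener's lemma for infinite matrices with polynomial off-diagonal decay, *C. R. Math. Acad. Sci. Paris* 340 (2005), 567–570.
12. Q. Sun, Wiener's lemma for infinite matrices, *Trans. Amer. Math. Soc.* 359 (2007), 3099–3123.
13. Q. Sun, Stability criterion for convolution-dominated infinite matrices, arXiv:0907.3954.
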